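# Recollapse and singularities of inhomogeneous spacetimes with Λ<0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein–scalar field system with $\Lambda<0$ for all smooth initial data that are either surface symmetric on $F\times\mathbb S^1$, where a Maxwell field is allowed, or $T^2$-symmetric on $T^3$. The maximal development is foliated by CMC hypersurfaces whose mean curvature takes all real values. Whenever the scalar field is not constant, the area of the symmetry orbits tends to zero at both the big bang and the big crunch. In surface symmetry these spacetimes are $C^2$-inextendible, and their Kretschmann scalar blows up uniformly at both ends unless the symmetry is hyperbolic and the Maxwell field vanishes. In that case we prove blow-up for non-zero scalar charge, and construct solutions with a non-constant scalar field whose curvature stays bounded at one end.

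## 1. Introduction

Incompleteness theorems show that a cosmological spacetime ends, but not how it ends. We address the second question for a negative cosmological constant and large inhomogeneous data.

### 1.1. The closed universe recollapse conjecture

Barrow, Galloway and Tipler [BGT] conjectured that closed universes of suitable topology expand to a maximal hypersurface and then recollapse. A strong form of recollapse is a foliation by Cauchy hypersurfaces of constant mean curvature (CMC) in which the mean curvature $H$ ranges over $\mathbb R$. Both singularities are then called *crushing*.

For $\Lambda=0$, CMC foliations of surface-symmetric and $T^2$-symmetric spacetimes were constructed in [R1, BR, R2], starting from one CMC slice. That assumption was removed in several classes in [He, ARW].

### 1.2. The effect of a negative cosmological constant

For $\Lambda<0$, Rendall [R3] conjectured that the CMC foliation is always global and has range $\mathbb R$. This is known in $2+1$ dimensions [AMT] and for spacetimes of constant curvature [ABBZ]. Rendall proved it for locally $U(1)\times U(1)$-symmetric spacetimes that contain a compact CMC slice; see [R2] and [R3, §2].

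A crushing singularity may still be a regular Cauchy horizon. Fajman and Kraft [FK] showed that homogeneous product data on $F\times\mathbb S^1$ develop two crushing singularities, and that a non-trivial massless scalar field turns both into curvature singularities.

For inhomogeneous data, the closest results concern one time direction and start from contracting orbits of area radius $r$.

- Dafermos and Rendall [DR] treat surface-symmetric Vlasov matter with any $\Lambda$.
- For a scalar field with $\Lambda=0$ and no Maxwell field, spherical and plane symmetric solutions reach $r=0$ [TR, Li].
- With a Maxwell field or hyperbolic symmetry, Li [Li] proves this for an open class of data close to the singularity.
- For $T^2$ symmetry, see [Sm] for $\Lambda>0$ and [ABIO] for polarized perturbations with arbitrary $\Lambda$.

### 1.3. Main result: recollapse of inhomogeneous spacetimes with Λ<0

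We consider the system

$$\mathrm{Ric}_{\mu\nu}=\Lambda g_{\mu\nu}+2\partial_\mu\phi\,\partial_\nu\phi+2\mathcal F_{\mu\alpha}\mathcal F_\nu{}^\alpha-\tfrac12\mathcal F_{\alpha\beta}\mathcal F^{\alpha\beta}g_{\mu\nu},\qquad \Box\phi=0,\qquad d\mathcal F=d{*\mathcal F}=0,$$

with smooth data on a manifold $\Sigma$ in one of two classes.

**(S)** $\Sigma=F\times\mathbb S^1$, where $(F,\sigma)$ is a closed surface of constant curvature $\epsilon\in\{-1,0,1\}$. Both fundamental forms have the shape $f_1(x)dx^2+f_2(x)\sigma$. The data for $\phi$ depend only on $x\in\mathbb S^1$. The electric and magnetic fields point along $\partial_x$, and $q^2$ is the sum of the squares of their constant charges.

**(T)** $\Sigma=T^3$, $\mathcal F=0$, and the data are invariant under a free $T^2$ action. Twist is allowed.

The data of [FK] are those of class (S) with $q=0$ and no dependence on $x$. We write $\mathcal K$ for the Kretschmann scalar, $n$ for the future unit normal of a slice, $H=\operatorname{div}n$, and $P=\int_\Sigma n(\phi)$ for the conserved scalar charge.

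**Theorem 1.1.** *Let $(M,g)$ be the maximal globally hyperbolic development of data of class (S) or (T) with $\Lambda<0$.*

*(i) $M$ is foliated by CMC Cauchy hypersurfaces, and $H$ takes every real value exactly once.*

*(ii) If $\phi$ is not constant, then $r\to0$ at both ends. That is, $\{r\ge\delta\}$ is compact for every $\delta>0$.*

*(iii) In class (S), if $\phi$ is not constant, then $M$ is $C^2$-inextendible. Near both ends, $\mathcal K\ge c\,r^{-8}$ if $q\neq0$, and $\mathcal K\ge c\,r^{-6}$ if $q=0$ and $\epsilon\ge0$. Here $c>0$ depends on the data.*

*(iv) In class (S) with $q=0$ and $\epsilon=-1$, if $P\ne0$, then $\max_{\{r=t\}}r^6\mathcal K\to\infty$ as $t\to0$ at each end. There are also solutions with non-constant $\phi$ for which $\mathcal K$ is bounded near one end.*

**Remark 1.2.** The data need not be small, CMC or contracting. For homogeneous data, $\phi$ is non-constant exactly when $P\neq0$, so the main theorem of [FK] is a special case. Part (iv) shows that its curvature statement does not extend to all inhomogeneous data. Part (iii) is strong cosmic censorship in class (S) with an explicit exceptional set, since only electrovacuum developments can be extendible.

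In the cases covered by [R2], the new content of (i) is only that no CMC slice is assumed. Parts (ii)–(iv) are the main contribution.

### 1.4. Overview of the paper

Section 2 contains the field equations and an extension principle. Section 3 proves (i), and Section 4 proves (ii)–(iv). The key step is Lemma 4.3. If light rays circle the universe infinitely often while $r$ stays away from zero, the variation of $\phi$ per revolution cannot decay, and this contradicts the Raychaudhuri equation. Section 5 treats nearby data without symmetry. Three quoted results are stated in the appendix.

## 2. Preliminaries

### 2.1. Field equations

Put $\lambda=-\Lambda>0$. The development inherits the symmetry of the data, and its orbit space $Q$ is a globally hyperbolic surface. Following null geodesics back to $\Sigma$ gives coordinates $u=\tau-x$ and $v=\tau+x$, with $x\in\mathbb R/L\mathbb Z$, such that

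$$g_Q=-\Omega^2du\,dv,\qquad Q=\{T_-(x)<\tau<T_+(x)\},\qquad \Sigma=\{\tau=0\}$$

(cf. [DR]). Either $T_+\equiv\infty$, or $T_+$ is finite and 1-Lipschitz. We call the curves of constant $u$ or $v$ *rays*. Rectangles and triangles are drawn in the universal cover, where $(u,v)\sim(u-L,v+L)$. We work in $Q^+=Q\cap\{\tau\ge0\}$; the past is treated by time reversal.

In class (S), $g=g_Q+r^2\sigma$. We set $\Phi=\phi$, with target $N=\mathbb R$, and $U=q^2/r^2$.

In class (T),

$$g=g_Q+r^2\gamma_{ab}(dy^a+A^a)(dy^b+A^b),\qquad \det\gamma=1,\qquad dA^a=r^{-4}\gamma^{ab}K_b\,\mathrm{vol}_Q,$$

with twist constants $K_b$. We set $\epsilon=0$, $\Phi=(\phi,\gamma)$ and $U=\gamma^{ab}K_aK_b/(4r^4)$. The target $N=\mathbb R\times\mathbb H^2$ carries the complete metric $d\phi^2+\frac18\operatorname{tr}\big((\gamma^{-1}d\gamma)^2\big)$.

In both classes $U\geq0$ is independent of $\phi$, and $|\mathrm{grad}_NU|\le2U$ and $|r\partial_rU|\le4U$. Define

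$$V=\epsilon+\lambda r^2-U,\qquad w=-g_Q(\nabla r,\nabla r)=4\Omega^{-2}r_ur_v .$$

The field equations reduce to the Euler–Lagrange equations of $r^2R_Q+2|\nabla r|^2+2V-2r^2|\nabla\Phi|^2$, where $R_Q$ is the scalar curvature of $g_Q$. They are

$$\partial_u\partial_v r^2=-\tfrac12\Omega^2V,\tag{2.1}$$

$$\partial_v(\Omega^{-2}r_v)=-r\Omega^{-2}|\Phi_v|^2,\tag{2.2}$$

$$D_u(r\Phi_v)=-r_v\Phi_u-\frac{\Omega^2}{8r}\,\mathrm{grad}_NU,\tag{2.3}$$

$$\partial_u\partial_v\log\Omega^2=\frac{2r_ur_v}{r^2}-2\langle\Phi_u,\Phi_v\rangle+\frac{\Omega^2}{4r^2}(2V-r\partial_rV),\tag{2.4}$$

together with (2.2) and (2.3) with $u$ and $v$ interchanged. Here $D$ is the connection of $N$. In invariant form on $Q$, with $\ell$ any null vector,

$$r\Box r=V+w,\qquad \nabla^2r(\ell,\ell)=-r|\ell\Phi|^2,\qquad R_Q=\frac{2\Box r-\partial_rV}{r}+2|\nabla\Phi|^2.\tag{2.5}$$

In class (S) we also use the mass function $\mu$. By (2.1) and (2.2),

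$$\mu:=r(\epsilon+w)+\frac{q^2}{r}+\frac{\lambda r^3}{3},\qquad \mu_v=-4r^2\Omega^{-2}r_u\phi_v^2.\tag{2.6}$$

The curvature formulas for a warped product give

$$\mathcal K=R_Q^2+\frac{8|\nabla^2r|^2}{r^2}+\frac{4(\epsilon+w)^2}{r^4}.\tag{2.7}$$

Throughout, $c$ and $C$ denote positive constants depending on the solution.

### 2.2. Basic bounds

The first lemma is standard; compare [BR].

**Lemma 2.1.** *Timelike curves in $M$ have length at most $\pi\sqrt{3/\lambda}$, and $\iint_Q\Omega^2r^2\,du\,dv<\infty$.*

*Proof.* We have $\mathrm{Ric}(n,n)\ge\lambda$ for every unit timelike vector $n$. The expansion along a maximizing geodesic therefore satisfies $\theta'\le-\theta^2/3-\lambda$, which gives the length bound. Every point is joined to $\Sigma$ by a maximizing normal geodesic. Along it the expansion is at most $\max_\Sigma|H|$, so the Jacobian of the normal exponential map is bounded. Hence $M$ has finite volume. ∎

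**Lemma 2.2.** *Let $r_*=\min_\Sigma r$, and let $z\in Q^+$ satisfy $r(z)<r_*$. Then $r_u,r_v<0$ on $J^+(z)$. In class (S), $\mu(z)\ge\epsilon r_*+\lambda r_*^3/3$.*

*Proof.* If $r_v(z)\ge0$, then (2.2) gives $r_v\geq0$ on the ray from $\Sigma$ to $z$, and so $r(z)\ge r_*$. The same holds for $r_u$. Thus $r_u,r_v<0$ wherever $r<r_*$, and this condition propagates to the future.

Now follow a ray of constant $u$ backwards from $z$ until $r$ first equals $r_*$. By (2.6), $\mu$ does not increase along the way. At the endpoint $w\geq0$, which gives the bound. ∎

### 2.3. An extension principle

We use bounded variation norms in the spirit of [C]. On a compact rectangle $R=[u_0,u_1]\times[v_0,v_1]\subset Q$ put

$$\|f\|_v=\int\max_u|f|\,dv,\qquad\|f\|_u=\int\max_v|f|\,du,\qquad\rho=\|r_v/r\|_v+\|r_u/r\|_u .$$

Then $\iint|fg|\le\|f\|_u\|g\|_v$. Integrating (2.1) gives

$$\rho\le\frac1{2\min_R r^2}\Big(\int_{\text{past sides}}|d(r^2)|+\iint_R\Omega^2|V|\Big).\tag{2.8}$$

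Let $\Psi$ be either $\phi$ or $\Phi$. Put $S=0$ in the first case and $S=\iint_R\Omega^2U/(2r)$ in the second. Define

$$b(u,v)=\int_{v_0}^{v_1}r|\Psi_v|(u,v')\,dv'+\int_{u_0}^{u_1}r|\Psi_u|(u',v)\,du',$$

and set $\bar b=b(u_0,v_0)$ and $B=\|r\Psi_v\|_v+\|r\Psi_u\|_u$.

**Lemma 2.3.** *If $\rho\le\frac14$, then $B\le2(\bar b+S)$, and $|b-\bar b|\le2(\rho\bar b+S)$ on $R$.*

*Proof.* By (2.3), the variation of $r|\Psi_v|$ along a segment of constant $v$ is at most

$$\int\Big(\Big|\frac{r_v}{r}\Big|\,r|\Psi_u|+\frac{\Omega^2U}{4r}\Big)du,$$

where the last term is absent for $\Psi=\phi$. Integrate in $v$ and add the analogous estimate for $r|\Psi_u|$. This gives $B\le\bar b+\rho B+S$ and $|b-\bar b|\le\rho B+S$, from which both claims follow. ∎

The next lemma adapts the extension principles of [DR, Ko]. For a point $p$ of the cylinder $\mathbb R\times\mathbb R/L\mathbb Z$ with $\tau(p)>0$, let $\Delta(p)=I^-(p)\cap\{\tau\ge0\}$.

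**Lemma 2.4.** *If $\Delta(p)\subset Q$, and $r$ and $1/r$ are bounded on $\Delta(p)$, then $p\in Q$.*

*Proof.* Suppose not, and replace $p$ by a point of $\overline{\Delta(p)}\setminus Q$ with least $\tau$. A small square $\mathcal D$ with future vertex $p$ then satisfies $\mathcal D\setminus\{p\}\subset Q$, and $r^{\pm1}$ are bounded there.

By Lemma 2.1, $\Omega^2\in L^1(\mathcal D)$. The integral of the left side of (2.1) over a subrectangle is bounded, so also $\Omega^2U\in L^1(\mathcal D)$. By (2.1) again, $\sup_u|r_v|$ is integrable in $v$, and $\sup_v|r_u|$ is integrable in $u$. After shrinking $\mathcal D$, we therefore have $\rho\le\frac14$ on all compact rectangles in $\mathcal D\setminus\{p\}$.

Lemma 2.3 now bounds $\|\Phi_v\|_v+\|\Phi_u\|_u$ uniformly on those rectangles that share their past vertex with $\mathcal D$. Hence $\Phi$ stays in a compact set, and $U$ is bounded. The right side of (2.4) is bounded in $L^1$, so $\log\Omega$ is bounded.

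Integrating (2.1), (2.3) and (2.4) along rays, in this order, bounds the first derivatives of $r$, $\Phi$ and $\log\Omega$ pointwise. Each higher derivative satisfies a linear transport equation whose coefficients are bounded by induction. So the solution extends smoothly to $\mathcal D$.

Prolong the past sides of $\mathcal D$ slightly within $Q$, and solve the characteristic initial value problem on thin strips along its future sides. In class (T), recover $A^a$ from $dA^a$. By uniqueness this solution agrees with the given one where both are defined. We obtain a larger globally hyperbolic development, a contradiction. ∎

## 3. The Einstein flow with Λ<0

### 3.1. An explicit solution

For $\epsilon=-1$, the vacuum solution

$$-dt^2+\cos^2(\sqrt\lambda\,t)\,dx^2+\lambda^{-1}\sigma$$

of [FK] has $H=-\sqrt\lambda\tan(\sqrt\lambda\,t)$. Its area radius is constant, $T_\pm=\pm\infty$, and both ends are Cauchy horizons. So the hypothesis on $\phi$ in Theorem 1.1 (ii) and (iii) cannot be dropped.

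### 3.2. General solutions

**Theorem 3.1.** *For each $h\in\mathbb R$ there is exactly one spacelike Cauchy hypersurface $\Sigma_h$ with $H=h$. These hypersurfaces foliate $M$.*

*Proof.* Existence is Lemma 3.3. The remaining statements are Lemma 3.4. ∎

A symmetric slice is a closed spacelike curve in $Q$. Let $e$ be its unit tangent, pointing towards increasing $x$, and define $\kappa$ by $\nabla_en=\kappa e$. Put $\ell_\pm=n\pm e$ and $\theta_\pm=2\ell_\pm(r)/r$. Then

$$H=\kappa+\tfrac12(\theta_++\theta_-),\qquad \nabla_e\ell_\pm=\pm\kappa\ell_\pm,\qquad \nabla^2r(\ell_+,\ell_-)=-\Box r,\qquad w=\tfrac14r^2\theta_+\theta_- .$$

Together with (2.5), these give

$$\pm e(\theta_\pm)=H\theta_\pm-\tfrac34\theta_\pm^2+V/r^2-|\ell_\pm\Phi|^2.\tag{3.1}$$

The idea of evaluating this identity at extrema is due to Malec and Ó Murchadha [MO]; see also [R1].

**Lemma 3.2.** *For each $H_1$ there is $C$ such that $|\theta_\pm|+|\kappa|\le C$ on every symmetric slice with $|H|\le H_1$.*

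*Proof.* At an extremum of $\theta=\theta_\pm$, (3.1) gives

$$\tfrac34\theta^2-H\theta\le V/r^2,\qquad\text{hence}\qquad\tfrac12\theta^2\le H^2+V/r^2 .\tag{3.2}$$

Since $V/r^2\le\lambda+\epsilon/r^2$, this settles the case $\epsilon\le0$.

For $\epsilon=1$ we need a lower bound for $r$. At a minimum of $r$ on the slice, $\theta_+=\theta_-$ and $e(\theta_+-\theta_-)\ge0$. Adding the two equations (3.1) shows that (3.2) holds there too. Thus $0\le2w\le H^2r^2+V$ at that point, which gives

$$\mu\le2r+(H_1^2+\tfrac43\lambda)r^3 .$$

If $r<r_*$ there, then $\mu\ge r_*$ by Lemma 2.2 or its time reverse. Hence $\min r\ge c(H_1)>0$. ∎

**Lemma 3.3.** *For every $h\in\mathbb R$ there is a symmetric slice with $H=h$.*

*Proof.* Starting from $\Sigma$, we use the flow of Ecker and Huisken [EH],

$$\partial_sX=\alpha n,\qquad\alpha=H-h .$$

For a graph $\tau=T(s,x)$ with $T_x=\tanh\beta$ it reads

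$$T_s=\frac{H-h}{\Omega\cosh\beta},\qquad H=\frac{\cosh\beta}{\Omega}\Big(\beta_x+(\partial_\tau+T_x\partial_x)\log(\Omega r^2)\Big).\tag{3.3}$$

This is a quasilinear parabolic equation, so it has a maximal smooth solution. Along the flow,

$$\partial_s\alpha=\Delta\alpha-\big(|k|^2+\mathrm{Ric}(n,n)\big)\alpha,$$

where $k$ is the second fundamental form. The maximum principle gives $|\alpha|\le Ce^{-\lambda s}$. In particular $H$ is bounded, and Lemma 3.2 applies.

*The flow stays in a compact set.* Let $\xi$ parametrize the curves along the normal flow, and put $m=|\partial_\xi X|$. Then

$$\partial_s\log r=\tfrac14\alpha(\theta_++\theta_-),\qquad\partial_s\log m=\alpha\kappa .$$

Both right sides are integrable in $s$, so $r^{\pm1}$ and $m^{\pm1}$ are bounded. Since $n(v)=e(v)$ and $n(u)=-e(u)$, the null coordinates satisfy the transport equations

$$\partial_sv=\frac\alpha m\,\partial_\xi v,\qquad\partial_su=-\frac\alpha m\,\partial_\xi u .$$

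Their speeds are integrable in $s$, so $u$ and $v$ change by bounded amounts. Thus $T$ is bounded.

The function $T^*=\sup_sT(s,\cdot)$ is therefore finite and 1-Lipschitz. Let $p$ lie on its graph, with $\tau(p)>0$. Every point of $\Delta(p)$ lies on some slice of the flow, so $p\in Q$ by Lemma 2.4. The same argument applies to $\inf_sT$. Hence all slices lie in one compact subset of $Q$.

*Convergence.* On this compact set, (3.3) bounds $\beta_x$. Since $\beta$ vanishes at a maximum of $T$, it is bounded too. So the equation is uniformly parabolic, and $T_s$ and $T_{xx}$ are bounded. By Schauder theory the flow exists for all $s$. A subsequence of $T(s,\cdot)$ converges in $C^1$ as $s\to\infty$, and by (3.3) also in $C^2$. The limit solves the ordinary differential equation $H=h$ and is therefore smooth. ∎

The last lemma is standard (cf. [MT]) and does not use the symmetry.

**Lemma 3.4.** *The hypersurfaces $\Sigma_h$ are unique and foliate $M$.*

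*Proof.* Let $\Sigma'$ and $\Sigma''$ be CMC Cauchy hypersurfaces such that $\Sigma''$ meets $I^+(\Sigma')$. The second variation of a longest geodesic from $\Sigma'$ to $\Sigma''$ gives $H(\Sigma'')-H(\Sigma')\le-\int\mathrm{Ric}(\dot\gamma,\dot\gamma)<0$. This proves uniqueness.

The operator $-\Delta+|k|^2+\mathrm{Ric}(n,n)$ is invertible, so $\Sigma_h$ depends smoothly on $h$ by the implicit function theorem. The lapse $\nu$ with respect to $-h$ solves $(-\Delta+|k|^2+\mathrm{Ric}(n,n))\nu=1$, and is positive by the maximum principle. So the leaves foliate an open set.

A point on no leaf lies in the chronological future of all leaves, or in the chronological past of all. In the first case its distance from $\Sigma_h$ is positive and increases as $h\to-\infty$. But the Raychaudhuri equation bounds this distance by $3/|h|$. The second case is the time reverse of the first. ∎

## 4. The Einstein–scalar field system with Λ<0

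### 4.1. Collapse of the symmetry orbits

**Theorem 4.1.** *If $\phi$ is not constant, then $r\to0$ at both ends.*

*Proof.* Lemma 4.2 covers finite $T_+$, and Lemma 4.3 covers $T_+\equiv\infty$. ∎

**Lemma 4.2.** *If $T_+$ is finite, then $r\to0$ uniformly at the graph of $T_+$.*

*Proof.* Let $p$ lie on the graph, and suppose that $r\ge c$ on $\Delta(p)$. We show that $r$ is also bounded above there.

In class (S), $V$ is bounded below on $\Delta(p)$, and $\Omega^2$ is integrable by Lemma 2.1. D'Alembert's formula for (2.1) then bounds $r^2$.

In class (T), the first inequality in (3.2) gives $\theta_\pm\le2\sqrt{\lambda/3}$ on the leaves $\Sigma_h$ with $h\le0$. The normal curves of the foliation have bounded length, so $r$ is bounded to the future of the maximal leaf. The rest of $Q^+$ is relatively compact.

Lemma 2.4 now gives $p\in Q$, which is false. Thus for each $\delta\in(0,r_*)$ there is $z\in\Delta(p)$ with $r(z)<\delta$. The set $I^+(z)$ is a neighbourhood of $p$ in the cylinder, and $r<\delta$ on $I^+(z)\cap Q$ by Lemma 2.2. The graph is compact, so the convergence is uniform. ∎

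**Lemma 4.3.** *Suppose that $T_+\equiv\infty$ and that $r$ does not tend to zero uniformly as $\tau\to\infty$. Then $\phi$ is constant.*

*Proof.* **Step 1: $r$ is eventually monotone and bounded.** Suppose first that $r_v<0$ somewhere in $Q^+$. By (2.2), $r$ strictly decreases on the rest of that ray. Every ray of the other family meets this one at arbitrarily late times. So it contains a point with $r_u<0$, and this sign persists. Interchanging the two families, every ray is eventually contracting. The rays of each family form a compact circle, so $r_u,r_v<0$ for all large $\tau$. The same conclusion holds if $r_u<0$ somewhere. We call this the *contracting case*.

Otherwise $r_u,r_v\ge0$ on $Q^+$, which we call the *expanding case*. Then (2.2) gives $r_\tau\le C\Omega^2$, so $\int r^3dx$ is bounded by Lemma 2.1.

Any two points whose values of $\tau$ differ by at least $L$ are causally related. In both cases it follows that $r$ converges uniformly to a finite constant. By hypothesis this constant is positive. Hence $c\le r\le C$ on $Q^+$.

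**Step 2: the variation of $\phi$ does not decay.** The squares

$$R_j=[0,L]\times[jL,(j+1)L]$$

tile the cylinder. The two future sides of $R_j$ are the two past sides of $R_{j+1}$. The past sides together form the rays $u=0$ and $v=0$, and every ray crosses the squares one after another.

By Lemma 2.1, $\sum_{j\geq0}\iint_{R_j}\Omega^2<\infty$. By (2.1), $\iint_{R_j}\Omega^2V$ is a fixed multiple of the second difference of the bounded sequence $r^2(0,jL)$. These terms telescope, so also $\sum_j\iint_{R_j}\Omega^2U<\infty$. On the rays $u=0$ and $v=0$, the function $r^2$ is bounded and eventually monotone. Hence (2.8) gives

$$\sum_{j\geq0}\rho_j<\infty.\tag{4.1}$$

Choose $j_0$ so that, for $j\ge j_0$, we have $\rho_j\le\frac14$ and the signs from Step 1 hold on $R_j$. Lemma 2.3 with $\Psi=\phi$ gives

$$(1-2\rho_j)\bar b_j\le\bar b_{j+1}\le(1+2\rho_j)\bar b_j .$$

If $\bar b_{j_0}=0$, then $d\phi=0$ on all later squares. Then $\phi$ is constant, by uniqueness for the wave equation. So assume $\bar b_{j_0}>0$. By (4.1) and Lemma 2.3,

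$$b(u,v)\ge c>0\qquad\text{on }R_j\text{ for all }j\ge j_0.\tag{4.2}$$

We show that this is impossible.

**Step 3: the expanding case.** Since $\Omega^{-2}r_v$ stays non-negative, (2.2) bounds $\int\Omega^{-2}\phi_v^2\,dv$ uniformly along all rays of constant $u$. The same holds with $u$ and $v$ interchanged. Hence $\Omega^{-2}(\phi_u^2+\phi_v^2)$ is integrable over $Q^+$. So is $\Omega^2$, and by Cauchy–Schwarz so is $|\phi_u|+|\phi_v|$.

However, averaging (4.2) over $R_j$ gives $\iint_{R_j}(|\phi_u|+|\phi_v|)\ge c$ for every $j\geq j_0$. This is a contradiction.

**Step 4: the contracting case.** Put $\zeta_+=|r_v|/\Omega^2$ and $\zeta_-=|r_u|/\Omega^2$. By (2.2),

$$\partial_v\log\zeta_+\ge r\phi_v^2/|r_v| .$$

By Cauchy–Schwarz, $\log\zeta_+$ therefore increases by at least $c\rho_j^{-1}\big(\int r|\phi_v|\,dv\big)^2$ when a ray of constant $u$ crosses $R_j$. The analogous statement holds for $\zeta_-$.

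Both rays through a point of $R_i$ have crossed $R_{j_0},\dots,R_{i-1}$. So (4.2) gives

$$\log(\zeta_+\zeta_-)\ge-C+c\sum_{j=j_0}^{i-1}\rho_j^{-1}\qquad\text{on }R_i .$$

Since $\rho_j\to0$ and $\Omega^4=r_ur_v/(\zeta_+\zeta_-)$, for every $A>0$ and all large $\tau$ we obtain

$$\Omega^2\le C_Ae^{-A\tau}|r_\tau|.\tag{4.3}$$

Next apply Lemma 2.3 with $\Psi=\Phi$. Since $\sum\rho_j$ and $\sum S_j$ converge, the corresponding $\bar b_j$ and $B_j$ are bounded. So $\Phi$ moves a bounded distance on each square. As $|\mathrm{grad}_NU|\le2U$, we get $|V|\le Ce^{C\tau}$.

Finally, let

$$Y(\tau)=-\frac d{d\tau}\int r^2dx=2\int r|r_\tau|\,dx>0 .$$

By (2.1), $Y'=2\int\Omega^2V\,dx$. Taking $A$ large in (4.3) gives $|Y'|\le Ce^{-\tau}Y$. So $Y$ has a positive limit, and $\int r^2dx\to-\infty$. This is again a contradiction. ∎

**Remark 4.4.** Lemmas 4.2 and 4.3 use the sign of $\Lambda$ only to bound the volume and to bound $r$ from above. If $r_u,r_v<0$ on $\Sigma$, both bounds hold on $Q^+$ for every $\Lambda$, because $r$ decreases and $\Omega^2\le C|r_\tau|$ by (2.2). Hence, for any $\Lambda\in\mathbb R$, all contracting data of class (S) with non-constant $\phi$ reach $r=0$. For $\Lambda=0$ this removes the restrictions on the data from the existence statement in [Li].

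### 4.2. Curvature singularities

From now on we work in class (S).

**Theorem 4.5.** *Parts (iii) and (iv) of Theorem 1.1 hold.*

*Proof.* In each case under consideration $\phi$ is not constant, so Theorem 4.1 applies. The lower bounds for $\mathcal K$ in (iii) are Lemma 4.6. Where they hold, they imply inextendibility, because by Theorem A.2 a $C^2$ extension would give an inextendible timelike curve in $M$ along which $\mathcal K$ stays bounded towards one end. Inextendibility for $\epsilon=-1$ is Lemma 4.8. Part (iv) consists of Lemmas 4.7 and 4.9. ∎

**Lemma 4.6.** *For small $r$, we have $\mathcal K\ge cr^{-8}$ if $q\ne0$, and $\mathcal K\ge cr^{-6}$ if $q=0$ and $\epsilon\ge0$.*

*Proof.* By (2.5),

$$|\nabla^2r|^2=\tfrac12(\Box r)^2+8\Omega^{-4}r^2\phi_u^2\phi_v^2 .$$

So (2.7) gives

$$\mathcal K\ge\frac4{r^4}\Big[(\epsilon+w)^2+\Big(\epsilon+w+\lambda r^2-\frac{q^2}{r^2}\Big)^2\Big]\ge2\Big(\frac{q^2}{r^4}-\lambda\Big)^2 .$$

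This is the first claim. For $q=0$ the first inequality gives

$$r^6\mathcal K\ge4(\mu-\lambda r^3/3)^2.\tag{4.4}$$

If $\epsilon\ge0$, Lemma 2.2 bounds $\mu$ from below by a positive constant. ∎

### 4.3. Curvature ε = −1

Let $q=0$ and $\epsilon=-1$. If $r\to0$, then by Lemma 2.2 the function $t=r$ is a time coordinate near the end, with compact level sets. Relabel $x$ so that it is constant along the gradient lines of $r$. Then

$$g_Q=-w^{-1}dt^2+a^2dx^2 .$$

Put $E=w\phi_t^2+a^{-2}\phi_x^2$ and $\eta=\log(a/\sqrt w)$. Equations (2.1)–(2.3) become

$$\mu_t=-t^2E,\qquad\eta_t=\frac{tE}w,\qquad\mu_x=-2t^2w\phi_t\phi_x,\qquad\big(t^2a\sqrt w\,\phi_t\big)_t=\Big(\frac{t^2\phi_x}{a\sqrt w}\Big)_x.\tag{4.5}$$

Since $dr\neq0$, equation (2.4) follows from these by the Bianchi identity.

**Lemma 4.7.** *If $P\ne0$, then $\max_{\{r=t\}}r^6\mathcal K\to\infty$ as $t\to0$.*

*Proof.* By (4.5), $\max_x\mu$ does not decrease as $t$ decreases. In view of (4.4), it suffices to show that $\mu$ is unbounded above.

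Suppose it is bounded above. Then $w\le C/t$. Since $\eta_t\ge0$, we also have $\eta\le C$ for small $t$, and so $a\le Ct^{-1/2}$. The charge $P$ is a constant multiple of $\int t^2a\sqrt w\,\phi_t\,dx$. By Cauchy–Schwarz,

$$P^2\le Ct^3\int E\,dx=-Ct\,\frac d{dt}\int\mu\,dx .$$

Therefore $\int\mu\,dx\ge cP^2\log(1/t)-C\to\infty$, a contradiction. ∎

The next lemma needs no curvature blow-up. Local Killing fields were used to study extensions in [DR]. We combine them with the finiteness of the area of $F$.

**Lemma 4.8.** *If $\epsilon=-1$ and $r\to0$ at both ends, then $M$ is $C^2$-inextendible.*

*Proof.* Suppose there is a $C^2$ extension. Take the chart of Theorem A.2, with $\mathcal O=\{x^0<f\}\subset M$. After shrinking the chart, the metric, its inverse and its first two derivatives are bounded. We may also assume that any two points of $\mathcal O$ are joined in $\mathcal O$ by a path of uniformly bounded coordinate length.

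The set $\mathcal O$ is contractible, so it lifts to a set $\hat{\mathcal O}$ in the covering space $Q\times\mathbb H^2$. No two distinct points of $\hat{\mathcal O}$ are related by a deck transformation.

Fix $o\in\mathbb H^2$. Let $X_0$ generate the rotations about $o$, and let $X_1,X_2$ generate unit-speed translations along two orthogonal geodesics through $o$. Via $\hat{\mathcal O}$ these define Killing fields on $\mathcal O$. Along any path, the pair $(X_i,\nabla X_i)$ satisfies the linear Killing transport equation, whose coefficients are bounded in the chart. So $X_i$ and $\nabla X_i$ are bounded on $\mathcal O$. The Casimir identity

$$2r^2=g(X_1,X_1)+g(X_2,X_2)-g(X_0,X_0)$$

then shows that $d(r^2)$ is bounded on $\mathcal O$.

Timelike geodesics that start just below the graph of $f$, in a direction close to $\partial_0$, reach the graph within the chart. Choose one with non-zero angular momentum $J$, and let $s_1$ be the proper time at which it first reaches the graph. Along it $r\to0$, so $r^2\le C(s_1-s)$.

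Its lift has the form $(z(s),\omega(s))\in Q\times\mathbb H^2$, where $\omega$ runs along a geodesic with speed $J/r^2$. This speed is not integrable, so $d(s)=\operatorname{dist}(o,\omega(s))\to\infty$.

Starting from the point with parameter $s$, flow first along the unit translation in the direction of $\omega(s)$, and then along $X_0$, each for a time of modulus at most $\delta$. The fields are bounded, so there is $\delta>0$ such that for all $s$ near $s_1$ these flow lines stay in a fixed compact part of the chart. They cannot reach the graph of $f$, because they are projections of complete flow lines in $Q\times\mathbb H^2$ and so remain in $M$.

Hence $\hat{\mathcal O}$ contains $\{z(s)\}\times\mathcal A_s$, where $\mathcal A_s\subset\mathbb H^2$ is an annular sector of area

$$2\delta\big(\cosh(d(s)+\delta)-\cosh(d(s)-\delta)\big)\to\infty .$$

Once this exceeds the area of $F$, two distinct points of $\mathcal A_s$ are related by a deck transformation. This is a contradiction. ∎

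**Lemma 4.9.** *For every real analytic $\phi_0:\mathbb S^1\to\mathbb R$ there is a solution with $q=0$ and $\epsilon=-1$ such that, at one end, $r\to0$, $\phi\to\phi_0$ and $\mathcal K$ is bounded.*

*Proof.* Put

$$y=w-1,\qquad\Pi=a\sqrt w\,\phi_t,\qquad\chi=\phi_x,\qquad G=e^{-\eta}/w .$$

Then $\mu=ty+\lambda t^3/3$ and $E=e^{-\eta}G(\Pi^2+\chi^2)$. The evolution equations in (4.5) take the form

$$ty_t+y=-t^2(\lambda+E),\qquad t\eta_t=t^2E/w,\qquad t\Pi_t+2\Pi=t(G\chi)_x,\qquad t\chi_t=t(G\Pi)_x .$$

This is a Fuchsian system for $(y,\eta,\Pi,\chi-\phi_0')$ with matrix $\operatorname{diag}(1,0,2,0)$. By Theorem A.1 it has a solution on $(0,t_0]\times\mathbb S^1$ that tends to zero as $t\to0$. Set $\phi=\phi_0+\int_0^tG\Pi\,dt'$, so that $\phi_x=\chi$.

It remains to check the constraint $\mathcal C:=\mu_x+2t^2e^{-\eta}\Pi\chi=0$. The evolution equations give

$$\mathcal C_t=t^2E\,(\eta+\log G)_x-2t^2e^{-\eta}\Pi\chi\,\eta_t=-\eta_t\,\mathcal C .$$

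So $e^\eta\mathcal C$ is independent of $t$. It tends to zero as $t\to0$, and therefore vanishes.

We have thus solved the field equations. Since $r\to0$ along every causal curve approaching $t=0$, this region is one half of the maximal development of the data at $t=t_0$.

The function $E$ is bounded, so the first equation gives $y=O(t^2)$. By (2.5), $\Box r/r=\lambda+y/t^2$ is bounded. By (2.5) again, so are $R_Q$ and the components of $\nabla^2r/r$ in the orthonormal frame along $\partial_t$ and $\partial_x$. Now (2.7) bounds $\mathcal K$. ∎

**Remark 4.10.** For constant $\phi_0$ the solution is $w=1-\lambda t^2/3$, $\eta=0$, which is locally anti-de Sitter. It corresponds to the orbits in [FK] that converge to a saddle point, which are listed there as having a curvature singularity. Keeping the sign of $\epsilon$ in (2.7) gives $\mathcal K=8\lambda^2/3$ instead.

## 5. Remarks on open sets of initial data

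Part of the CMC foliation survives perturbations that break the symmetry.

**Theorem 5.1.** *Fix data of class (S) or (T) and $h_0>0$. All initial data sufficiently close to them in $C^\infty$, with or without symmetry, have a development containing a CMC foliation with range $[-h_0,h_0]$. In particular, the development contains a maximal Cauchy hypersurface.*

*Proof.* Apply Cauchy stability on a compact region containing $\Sigma$ and $\Sigma_{\pm(h_0+1)}$ in its interior. In the perturbed development the last two hypersurfaces remain spacelike Cauchy hypersurfaces, with $H>h_0$ and $H<-h_0$ respectively. Theorem A.3 gives a CMC hypersurface for each $|h|\le h_0$. These form a foliation by the first two paragraphs of the proof of Lemma 3.4. ∎

## 6. Discussion

The picture found in [FK] largely survives the loss of homogeneity. Both singularities are always crushing, and any non-constant scalar field makes the orbits collapse at both ends. In class (S) this excludes Cauchy horizons, even in the presence of charge. The new feature is that in uncharged hyperbolic symmetry the spacetime can be inextendible at an end where its Kretschmann scalar stays bounded.

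We have not determined the behaviour of the curvature in class (T), nor classified the vacuum solutions of that class for which $r$ does not tend to zero. Rendall's conjecture without symmetry is not addressed here.

## Appendix

**Theorem A.1** (special case of [KR, Theorem 3]). *Let $A$ be a constant diagonal matrix with non-negative entries. Let $f(t,x,Z,Z_x)$ be periodic in $x$ and analytic near $\{t=0,\,Z=Z_x=0\}$. Then $tZ_t+AZ=tf$ has a unique solution for small $t>0$ that is continuous in $t$, analytic in $x$, and tends to zero as $t\to0$.*

The local solutions of [KR] patch over the circle by uniqueness. The convergence is uniform for $x$ in a complex neighbourhood, so it also holds for $x$-derivatives.

**Theorem A.2** ([Sb, §2, Proposition 2.2]). *Suppose that a globally hyperbolic spacetime $M$ has a proper extension with a continuous metric. Then, possibly after time reversal, the extension has a chart onto a box $(-\varepsilon_0,\varepsilon_0)\times(-\varepsilon_1,\varepsilon_1)^3$ with the following properties. The metric is as close as desired to the Minkowski metric. There is a Lipschitz function $f$ of $(x^1,x^2,x^3)$, with values in $(-\varepsilon_0,\varepsilon_0)$, such that $\{x^0<f\}\subset M$ and $\{x^0=f\}$ lies in the future boundary of $M$.*

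**Theorem A.3** ([G]). *Let $\Sigma'$ and $\Sigma''\subset I^+(\Sigma')$ be compact spacelike Cauchy hypersurfaces with $H(\Sigma')>h>H(\Sigma'')$. Then there is a spacelike Cauchy hypersurface with $H=h$ between them.*

## References

[ABBZ] L. Andersson, T. Barbot, F. Béguin, A. Zeghib, *Cosmological time versus CMC time in spacetimes of constant curvature*, Asian J. Math. 16 (2012).

[ABIO] E. Ames, F. Beyer, J. Isenberg, T. Oliynyk, *Stability of asymptotic behavior within polarised $T^2$-symmetric vacuum solutions with cosmological constant*, arXiv:2108.02886.

[AMT] L. Andersson, V. Moncrief, A. Tromba, *On the global evolution problem in 2+1 gravity*, J. Geom. Phys. 23 (1997).

[ARW] H. Andréasson, A. D. Rendall, M. Weaver, *Existence of CMC and constant areal time foliations in $T^2$ symmetric spacetimes with Vlasov matter*, Comm. PDE 29 (2004).

[BGT] J. D. Barrow, G. J. Galloway, F. J. Tipler, *The closed-universe recollapse conjecture*, Mon. Not. R. Astron. Soc. 223 (1986).

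[BR] G. A. Burnett, A. D. Rendall, *Existence of maximal hypersurfaces in some spherically symmetric spacetimes*, Class. Quantum Grav. 13 (1996).

[C] D. Christodoulou, *Bounded variation solutions of the spherically symmetric Einstein-scalar field equations*, Comm. Pure Appl. Math. 46 (1993).

[DR] M. Dafermos, A. D. Rendall, *Strong cosmic censorship for surface-symmetric cosmological spacetimes with collisionless matter*, Comm. Pure Appl. Math. 69 (2016).

[EH] K. Ecker, G. Huisken, *Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes*, Comm. Math. Phys. 135 (1991).

[FK] D. Fajman, M. Kraft, *Recollapsing spacetimes with $\Lambda<0$*, arXiv:2211.04059.

[G] C. Gerhardt, *H-surfaces in Lorentzian manifolds*, Comm. Math. Phys. 89 (1983).

[He] O. Henkel, *Global prescribed mean curvature foliations in cosmological spacetimes I, II*, J. Math. Phys. 43 (2002).

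[Ko] J. Kommemi, *The global structure of spherically symmetric charged scalar field spacetimes*, Comm. Math. Phys. 323 (2013).

[KR] S. Kichenassamy, A. D. Rendall, *Analytic description of singularities in Gowdy spacetimes*, Class. Quantum Grav. 15 (1998).

[Li] W. Li, *BKL bounces outside homogeneity: Einstein–Maxwell–scalar field in surface symmetry*, arXiv:2408.12434.

[MO] E. Malec, N. Ó Murchadha, *Optical scalars and singularity avoidance in spherical spacetimes*, Phys. Rev. D 50 (1994).

[MT] J. E. Marsden, F. J. Tipler, *Maximal hypersurfaces and foliations of constant mean curvature in general relativity*, Phys. Rep. 66 (1980).

[R1] A. D. Rendall, *Crushing singularities in spacetimes with spherical, plane and hyperbolic symmetry*, Class. Quantum Grav. 12 (1995).

[R2] A. D. Rendall, *Existence of constant mean curvature foliations in spacetimes with two-dimensional local symmetry*, Comm. Math. Phys. 189 (1997).

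[R3] A. D. Rendall, *Constant mean curvature foliations in cosmological spacetimes*, arXiv:gr-qc/9606049.

[Sb] J. Sbierski, *On the proof of the $C^0$-inextendibility of the Schwarzschild spacetime*, J. Phys. Conf. Ser. 968 (2018).

[Sm] J. Smulevici, *On the area of the symmetry orbits of cosmological spacetimes with toroidal or hyperbolic symmetry*, Anal. PDE 4 (2011).

[TR] D. Tegankong, A. D. Rendall, *On the nature of initial singularities for solutions of the Einstein-Vlasov-scalar field system with surface symmetry*, arXiv:gr-qc/0506131.
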